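\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hX}{\widehat X}
\newcommand{\hmu}{\widehat\mu}
\newcommand{\eps}{\epsilon}

\title{The critical Trudinger--Moser inequality and its extremals\\ for H\"ormander vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a system of H\"ormander vector fields on a closed manifold, with largest homogeneous dimension $Q$. If $\int(|Xu|^Q+|u|^Q)\,d\mu\le1$, then $\int e^{\alpha|u|^{Q/(Q-1)}}d\mu\le C$ for small $\alpha$. The inequality with the best exponent is known on Riemannian manifolds and on special models such as Carnot groups. For an arbitrary system we give a necessary and sufficient condition for it to hold with the best exponent. The condition is satisfied by every equiregular system and by every real analytic system, but it fails for a smooth system on the two-dimensional torus. In the equiregular and in the analytic case we also prove that the supremum is attained. The blow up analysis uses neither symmetrization nor a classification of the limit profiles.
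\end{abstract}

\section{Introduction}

Let $M$ be a closed connected manifold of dimension $n\ge2$ with a smooth positive measure $\mu$. Let $X=(X_1,\dots,X_m)$ be smooth vector fields whose iterated commutators span every tangent space; the $X_k$ count as commutators of length one. We denote by $W^{1,q}_X(M)$ the space of $u\in L^q$ with $Xu\in L^q$. For an $n$-tuple $I$ of commutators, let $|I|$ be the sum of their lengths and $\lambda_I(y)$ the $\mu$-volume of the parallelepiped which they span at $y$. Put
$$Q(y)=\min\{|I|:\lambda_I(y)\ne0\},\qquad Q=\max_MQ(y),\qquad \Sigma=\{y:Q(y)=Q\}.$$
The system is \emph{equiregular} if $\Sigma=M$. The number $Q$ takes the place of the dimension in the embeddings (see \cite{Y}, \cite{CCL})
$$W^{1,q}_X(M)\subset L^{\frac{qQ}{Q-q}}(M)\quad(1\le q<Q),\qquad W^{1,q}_X(M)\subset L^\infty(M)\quad(q>Q).$$
For $q=Q$ we write $Q'=\frac Q{Q-1}$ and consider
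\begin{equation}\label{S}
E(u)=\int_M(|Xu|^Q+|u|^Q)\,d\mu,\qquad S(\alpha)=\sup_{E(u)\le1}\int_Me^{\alpha|u|^{Q'}}d\mu .
\end{equation}

For the Euclidean gradient, exponential integrability goes back to Trudinger \cite{T}. Moser \cite{M} found the best exponent $n\omega_{n-1}^{1/(n-1)}$, where $\omega_{n-1}$ is the area of the unit sphere, and showed that it is admissible. Extremal functions on domains were obtained in \cite{CC}, \cite{F}, \cite{Lin}. On closed Riemannian manifolds the inequality is due to Fontana \cite{Fo} and the extremals to Li \cite{L}.

In the sub-Riemannian case, Cohn and Lu \cite{CL1} proved the following for the Heisenberg group, and Balogh, Manfredi and Tyson \cite{BMT} in general.

\begin{thmA}
Let $X$ be the horizontal gradient of a Carnot group. There is a number $\alpha_Q$, given by the singular solution of the $Q$-Laplacian, such that for every bounded domain $\Omega$ the integral $\int_\Omega e^{\alpha|u|^{Q'}}dx$ is bounded on $\{u\in C_0^\infty(\Omega):\|Xu\|_{Q}\le1\}$ if and only if $\alpha\le\alpha_Q$.
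\end{thmA}

The CR sphere is treated in \cite{CL2}, \cite{BFM}; for weighted inequalities on the Heisenberg group and their maximizers see \cite{KLMS}. For general H\"ormander fields, inequalities with a small exponent $\alpha$ were proved by Garofalo and Nhieu \cite{GN} and, with the above value of $Q$, by Chen, Chen and Li \cite{CCL}.

Here we decide, for every system $X$, whether Moser's critical inequality holds. We need two functions on $M$. The first is
$$\rho(y)=\max_{|I|<Q}\lambda_I(y)^{\frac1{Q-|I|}}\qquad(\max\emptyset=0).$$
It vanishes exactly on $\Sigma$. The space looks $Q$-dimensional around $y$ at the scales larger than $\rho(y)$.

To define the second, cover $\Sigma$ by finitely many small open sets $O$. On a neighbourhood of each $\overline O$ choose independent commutators $I=(Y_1,\dots,Y_n)$, of lengths $w_i$ with $\sum w_i=Q$. Set
$$\Phi_y(z)=\exp\Big(\sum z_iY_i\Big)(y),\qquad \delta_rz=(r^{w_1}z_1,\dots,r^{w_n}z_n),\qquad |z|=\Big(\sum z_i^{2Q!/w_i}\Big)^{\frac1{2Q!}} .$$
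Give the monomial field $z^\beta\partial_i$ the degree $w\cdot\beta-w_i$. Let $\hX^y$ be the part of degree $-1$ of the Taylor series of $\Phi_y^*X$ at $0$, and let $d\hmu^y=\lambda_I(y)\,dz$. We define
\begin{equation}\label{kappa}
\kappa(y)=\inf\Big\{\int_{1/e<|z|<1}|\hX^y\Gamma|^Qd\hmu^y:\ \Gamma\in C^\infty(\R^n\setminus\{0\}),\ \ \Gamma\circ\delta_{1/e}=\Gamma+1\Big\}.
\end{equation}
For $y\in\Sigma$ the pair $(\hX^y,\hmu^y)$ is the nilpotent approximation at $y$. It is unique up to a diffeomorphism commuting with the dilations \cite{B}, so $\kappa|_\Sigma$ does not depend on our choices. We will see that $\kappa$ is positive and continuous. Put
$$\kappa_*=\min_\Sigma\kappa,\qquad \alpha_*=Q\,\kappa_*^{\frac1{Q-1}} .$$
In the Riemannian case $\kappa\equiv\omega_{n-1}$, and $\alpha_*$ is Moser's exponent.

\begin{thm}\label{t1}
$S(\alpha)$ is finite for $\alpha<\alpha_*$ and infinite for $\alpha>\alpha_*$. The critical supremum $S(\alpha_*)$ is finite if and only if there is a constant $C$ such that, in each of the sets $O$,
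\begin{equation}\label{crit}
\big(\kappa_*-\kappa(y)\big)\log\frac1{\rho(y)}\le C\qquad\text{whenever } 0<\rho(y)<1 .
\end{equation}
\end{thm}

We call $X$ \emph{analytic} if $M$ and the $X_k$ are real analytic. The measure need only be smooth, and nothing is assumed about the structure of $\Sigma$.

\begin{cor}\label{c1}
If $X$ is equiregular or analytic, then $S(\alpha_*)<+\infty$. There are a smooth system and a smooth measure on the two-dimensional torus for which $S(\alpha_*)=+\infty$.
\end{cor}

Our second main result concerns the extremals.

\begin{thm}\label{t2}
If $X$ is equiregular or analytic, then $S(\alpha_*)$ is attained. Moreover, every maximizing sequence has a subsequence which converges in $W^{1,Q}_X(M)$.
\end{thm}

This covers all closed contact sub-Riemannian manifolds, and also analytic structures of Grushin or Martinet type. We do not decide attainment for the remaining smooth systems which satisfy (\ref{crit}).

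The proofs rest on the minimizer of (\ref{kappa}). Its Euler--Lagrange equation gives a divergence free field, and hence weighted means $\ell_j(u)$ over the annuli $|z|\approx e^{-j}$. The use of such a minimizer in place of an explicit fundamental solution appears in Shafrir and Spector \cite{SS} and in Le and Wei \cite{LW}. In section 2 we estimate $\ell_{j+1}(u)-\ell_j(u)$ with the sharp constant. The difference between $X$ and $\hX^y$ is not controlled by $|Xu|$, so we first mollify $u$ at a suitable scale. The resulting errors are summable over the scales between $\rho(y)$ and $1$, and the inequality follows in section 3.

In section 4 we assume that a maximizing sequence concentrates at a point $x$. It then has an outer limit $G$ on $M\setminus\{x\}$ and an inner limit $W$ on $\R^n$, and
\begin{equation}\label{level}
S(\alpha_*)\le\mu(M)+\int_{\R^n}e^{QQ'W}d\hmu^x .
\end{equation}
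Section 5 contains the test functions which complete Theorem \ref{t1} and Corollary \ref{c1}. In section 6 we glue $G$ to $W$ and contradict (\ref{level}). The comparison of a concentration level with a test function is due to Carleson and Chang \cite{CC}, and as in \cite{L} and \cite{LR} the gain comes from the outer part $G$. In our case neither $G$ nor $W$ is known. We show instead that both are close to the minimizer of (\ref{kappa}) on suitable annuli, and we glue there.

\section{The homogeneous models}

The letters $c,C$ denote positive constants, and $a>0$ is an exponent which may be decreased finitely many times. Let $B(y,r)$, $0<r\le1$, be the Carnot--Carath\'eodory balls. By \cite{NSW}, $\mu(B(y,r))$ is comparable to $\sum_I\lambda_I(y)r^{|I|}$, summed over the tuples of commutators of length at most $Q$. Hence $\mu$ is doubling, and
\begin{equation}\label{vol}
\mu(B(y,r))\ge c\,r^Q\max\{1,\rho(y)/r\}.
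\end{equation}
We also use Jerison's Poincar\'e inequality \cite{J}, and the Sobolev inequality of \cite{Y}, \cite{CCL} (with a partition of unity):
\begin{gather}
\int_B|u-u_B|^Qd\mu\le Cr^Q\int_B|Xu|^Qd\mu,\qquad B=B(y,r),\label{poin}\\
\|u\|_{L^{Q'}(M)}\le C\big(\|Xu\|_{L^1(M)}+\|u\|_{L^1(M)}\big).\label{sob}
\end{gather}
Here $u_B$ is the mean value of $u$ on $B$.

For a system $Z$ and a measure $\nu$ near $0\in\R^n$, put $Z^r=r\,\delta_r^*Z$ and $\nu^r=r^{-Q}\delta_r^*\nu$. The integral $\int|Zu|^Qd\nu$ is unchanged when $(Z,\nu,u)$ is replaced by $(Z^r,\nu^r,u\circ\delta_r)$. Let $(X^{y,r},\mu^{y,r})$ be these rescalings of $\Phi_y^*(X,\mu)$.

The Taylor series of $\Phi_y^*X$ has finitely many terms of degree less than $-1$. We write them as $f_l(y)H_l$, where $H_l$ is a monomial field of degree $-1-d_l$, placed in one of the $m$ entries, and $d_l\ge1$. By Taylor's formula, on bounded sets and with all derivatives,
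\begin{equation}\label{taylor}
X^{y,r}=\hX^y+\sum_lr^{-d_l}f_l(y)H_l+O(r),\qquad \mu^{y,r}=(1+O(r))\,\hmu^y .
\end{equation}
The next lemma is a form of the scaling estimates of \cite{NSW}.

\begin{lem}\label{l21}
$|f_l(y)|\le C\rho(y)^{d_l}$. In particular $X^{y,r}=\hX^y+O(r+\rho(y)/r)$ for $r\ge\rho(y)$.
\end{lem}

\begin{proof}
We may assume $\rho(y)\le1$. Let $0<r\le1$ and $r\ge\rho(y)$. For a commutator $Y$ of length $k$, expand $r^kY(y)$ in the basis $r^{w_i}Y_i(y)$. By Cramer's rule the $i$-th coefficient has modulus $r^{k-w_i}\lambda_{I'}(y)/\lambda_I(y)$, where $|I'|=Q+k-w_i$. This is bounded independently of $y$ and $r$; when $k<w_i$ we use the definition of $\rho$.

Put $Y_z=\sum z_ir^{w_i}Y_i$. By the variation of constants formula, the components $\xi_i(z)$ of $X_k^{y,r}$ solve the linear system
$$\sum_i\xi_i(z)\int_0^1\big((e^{tY_z})^*r^{w_i}Y_i\big)(y)\,dt=\big((e^{Y_z})^*rX_k\big)(y).$$
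The Taylor series of $(e^{tY_z})^*$ in $z$ is $\sum_j t^j(\operatorname{ad}Y_z)^j/j!$. So, in the above basis, each Taylor coefficient of this system is bounded, and its matrix at $z=0$ is the identity. Hence each Taylor coefficient of $\xi_i$ is bounded, and $r^{-d_l}|f_l(y)|\le C$. Now let $r\downarrow\rho(y)$.
\end{proof}

Write $D_r=\{|z|<r\}$. Fix $C_0$ larger than the constant of Lemma \ref{l21}, and a small $r_0$. Let $\mathcal F$ be the following family of pairs on $D_8$: the $(X^{y,r},\mu^{y,r})$ with $r\le r_0$ and $r^{-d_l}|f_l(y)|\le C_0$ for all $l$, their limits, and the $(\hX^y,\hmu^y)$. This family is bounded in every $C^k$, and its densities are bounded below.

It also satisfies H\"ormander's condition uniformly. Indeed, the commutators corresponding to $Y_1,\dots,Y_n$ have determinant $1+O(r)$ for $X^{y,r}$, hence determinant $1$ for $\hX^y$ with $y\in\Sigma$. We take the sets $O$ so small that this determinant is at least $\frac12$ for all $y$ near $\overline O$.

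Two pairs are called \emph{$\eps$-close} if their coefficients and densities differ by at most $\eps$ on $D_8$. We write $u^\eps=\eta_\eps*u$ for the usual mollification, and $\|h\|$ for the Euclidean norm.

\begin{lem}\label{l22}
Let $K\Subset K'\subset D_8$ be open. There are $\eps_0,C>0$ such that the following holds for $(Z,\nu)\in\mathcal F$, $0<\eps\le\eps_0$ and $g=\|Zu\|_{L^Q(K')}$.

a) $\displaystyle\eps^{-n}\int_K\int_{\|h\|<\eps}|u(z+h)-u(z)|^Qdh\,dz\le C\eps\,g^Q$.

b) If $(Z',\nu')$ is $\eps$-close to $(Z,\nu)$, then
$$\|u^\eps-u\|_{L^Q(K)}+\|Z'u^\eps-(Zu)^\eps\|_{L^Q(K)}\le C\eps^{1/Q}g,$$
and for a Lipschitz function $\zeta\ge0$ supported in $K$
\begin{equation}\label{transfer}
\int\zeta|Z'u^\eps|^Qd\nu'\le\int\zeta|Zu|^Qd\nu+C_\zeta\,\eps^{1/Q}g^Q .
\end{equation}

c) If $K$ is connected, then $\|u-u_K\|_{L^Q(K)}\le Cg$.
\end{lem}

\begin{proof}
a) We use the approximate exponentials of \cite{NSW}, \cite{LM}. Let $Y$ be a commutator of $Z$ of length $w$. There is a composition of a fixed number of flows $\exp(\pm|t|^{1/w}Z_k)$ which is $C^1$ in $(t,z)$ and has $t$-derivative $Y+O(|t|^{1/w})$. Compose these maps for the $n$ commutators above. We get maps $t\mapsto\mathcal E(t,z)$ with $\mathcal E(0,z)=z$, which are $C^1$ diffeomorphisms near $0\in\R^n$, uniformly in $z\in K$ and in $\mathcal F$. Since $w_i\le Q$, integration along the flows gives
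$$\int_K|u(\mathcal E(t,z))-u(z)|^Qdz\le C\|t\|\,g^Q .$$
Integrate over $\|t\|<C\eps$ and substitute $z+h=\mathcal E(t,z)$.

b) Let $\xi\cdot\nabla$ and $\xi'\cdot\nabla$ be corresponding fields of $Z$ and $Z'$. As in Friedrichs' lemma, $\xi'\cdot\nabla u^\eps-(\xi\cdot\nabla u)^\eps$ equals, at $z$,
$$\int\big[(\xi'(z)-\xi(z'))\cdot\nabla\eta_\eps(z-z')+\eta_\eps(z-z')\operatorname{div}\xi(z')\big]\big(u(z')-u(z)\big)dz' .$$
The kernel is $O(\eps^{-n})$ and is supported in $\|z-z'\|\le\eps$. So a) gives the first estimate. Then (\ref{transfer}) follows from $|(Zu)^\eps|^Q\le(|Zu|^Q)^\eps$.

c) Apply a) with a fixed $\eps$ on a slightly larger set, and use a finite chain of overlapping balls.
\end{proof}

By b), a sequence with $u_k$ and $Z_ku_k$ bounded in $L^Q(K')$ is precompact in $L^Q(K)$. The same proof applies to $X$ itself in any chart of $M$.

It follows from Lemma \ref{l22} that $c\le\kappa(y)\le C$. It also follows that (\ref{kappa}) has a minimizer $\Gamma_y$ in the class $\hX^y\Gamma\in L^Q_{loc}(\R^n\setminus\{0\})$, in which the smooth functions are dense. Put
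$$V_y=\kappa(y)^{-1}|\hX^y\Gamma_y|^{Q-2}\hX^y\Gamma_y .$$
For $\psi\in C_0^\infty(\R^n\setminus\{0\})$, the function $\sum_{j\in\mathbb Z}\psi\circ\delta_{e^j}$ is an admissible variation. This gives $\int V_y\cdot\hX^y\psi\,d\hmu^y=0$.

Fix a smooth nondecreasing function $\varphi$ of $|z|$, equal to $0$ for $|z|\le1$ and to $1$ for $|z|\ge2$. For $j\in\mathbb Z$ set
$$\varphi_j=\varphi\circ\delta_{e^j},\qquad\chi_j=\varphi_{j+1}-\varphi_j\ge0,\qquad \ell_j(u)=-\int u\,V_y\cdot\hX^y\varphi_j\,d\hmu^y .$$
Then $\ell_j(u)=\ell_0(u\circ\delta_{e^{-j}})$, and
\begin{equation}\label{flux}
\ell_{j+1}(u)-\ell_j(u)=\int\chi_jV_y\cdot\hX^yu\,d\hmu^y,\qquad \int\chi_j|V_y|^{Q'}d\hmu^y=\kappa(y)^{1-Q'} .
\end{equation}
Taking $u=\Gamma_y$ we find $\ell_j(1)=1$. Therefore $u_K$ may be replaced by $\ell_0(u)$ in Lemma \ref{l22} c), provided $K\supset\{1<|z|<2\}$.

Let $A=\{\frac14<|z|<6\}$ and $A'=\{\frac15<|z|<7\}$. We define the \emph{excess} of $u$ with respect to $(Z,\nu)$ by
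$$b_j(u)=\int\chi_j|Zu|^Qd\nu+(Q-1)\kappa(y)-Q\kappa(y)\big(\ell_{j+1}(u)-\ell_j(u)\big).$$

\begin{lem}\label{l23}
Let $(Z,\nu)\in\mathcal F$ be $\eps$-close to $(\hX^y,\hmu^y)$, and let $g=\|Zu\|_{L^Q(A')}$. Then
\begin{equation}\label{step}
|\ell_1(u)-\ell_0(u)|\le\kappa(y)^{-1/Q}\Big(\int\chi_0|Zu|^Qd\nu\Big)^{1/Q}+C\eps^ag .
\end{equation}
Moreover, with constants depending on a bound for $g$, we have $b_0(u)\ge-C\eps^a$ and, if $\eps\le\eps_0$,
\begin{equation}\label{stab}
\int_{2/e<|z|<e}|\hX^yu^\eps-\hX^y\Gamma_y|^Qd\hmu^y\le C\big(|b_{-1}(u)|+|b_0(u)|+\eps^a\big).
\end{equation}
\end{lem}

\begin{proof}
For $\eps>\eps_0$, (\ref{step}) follows from Lemma \ref{l22} c). Otherwise $\ell_j(u)=\ell_j(u^\eps)+O(\eps^{1/Q}g)$ for $|j|\le1$. Apply (\ref{flux}) to $u^\eps$, then H\"older's inequality and (\ref{transfer}). This gives (\ref{step}) with $a=Q^{-2}$. The bound for $b_0$ follows by Young's inequality.

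Since $Q\ge2$, we have for all $\xi\in\R^m$
$$c\,|\xi-\hX^y\Gamma_y|^Q\le|\xi|^Q+(Q-1)|\hX^y\Gamma_y|^Q-Q\kappa(y)V_y\cdot\xi .$$
Take $\xi=\hX^yu^\eps$ and integrate against $\chi_{-1}+\chi_0$, which equals $1$ for $2/e\le|z|\le e$. By (\ref{transfer}) and (\ref{flux}) we get (\ref{stab}).
\end{proof}

Apply (\ref{step}) with $(Z,\nu)=(\hX^{y'},\hmu^{y'})$ and $u=\Gamma_{y'}$. We obtain $1\le(\kappa(y')/\kappa(y))^{1/Q}+C\|y-y'\|^a$ in local coordinates. So $\kappa$ is H\"older continuous.

\begin{cor}\label{c24}
If $X$ is equiregular or analytic, then $\kappa(y)\ge\kappa_*-C\rho(y)^a$. In particular (\ref{crit}) holds.
\end{cor}

\begin{proof}
If $\Sigma=M$ there is nothing to prove. In the analytic case, $\Sigma$ is locally the zero set of the analytic function $F=\sum_{|I|<Q}(\det I)^2$, and $F\le C\rho^2$. The inequality of \L ojasiewicz \cite{Lo} states that $\operatorname{dist}(y,\{F=0\})\le C|F(y)|^\theta$ locally, for some $\theta>0$. Now use the H\"older continuity of $\kappa$.
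\end{proof}

\section{The proof of the inequality}

We begin with a rough estimate, obtained by Maz'ya's truncation method.

\begin{lem}\label{l31}
If $v\ge0$ and $0<E(v)<+\infty$, then for $t>0$
$$\mu\{v>t\}\le2\mu\{v>0\}\exp\big(-c\,t^{Q'}E(v)^{-\frac1{Q-1}}\big).$$
\end{lem}

\begin{proof}
Let $s_i=\inf\{s\ge0:\mu\{v>s\}\le2^{-i}\mu\{v>0\}\}$ and $v_i=\min\{(v-s_i)^+,s_{i+1}-s_i\}$. By (\ref{sob}) and H\"older's inequality, $s_{i+1}-s_i\le CE(v_i)^{1/Q}$. Since $\sum E(v_i)\le E(v)$, we get $s_i\le C\,i^{1/Q'}E(v)^{1/Q}$.
\end{proof}

Fix a large integer $j_0$. Let $y\in O$, and let $N>j_0$ be an integer with $\rho(y)\le e^{-N}$. We identify a neighbourhood of $y$ with $D_{8e^{-j_0}}$ by $\Phi_y$, and extend $\varphi_j$, $j\ge j_0$, by $1$ to $M$. For $u\in W_X^{1,Q}(M)$ and $j_0\le j<N$ put
$$g_{j_0-1}^Q=\int(\varphi_{j_0}|Xu|^Q+|u|^Q)d\mu,\qquad g_j^Q=\int\chi_j|Xu|^Qd\mu,\qquad g_N^Q=\int(1-\varphi_N)|Xu|^Qd\mu .$$
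Thus $\sum g_j^Q=E(u)$. Let $\bar g_j=\sum_{|i-j|\le3}g_i$ and $\gamma_j=e^{-aj}+e^{-a(N-j)}$. Note that $\sum\gamma_j\le C$. Lemmas \ref{l21} and \ref{l23}, at the scale $e^{-j}$, give
\begin{equation}\label{chain}
|\ell_{j_0}(u)|\le C\bar g_{j_0},\qquad|\ell_{j+1}(u)-\ell_j(u)|\le\kappa(y)^{-1/Q}g_j+C\gamma_j\bar g_j .
\end{equation}

\begin{lem}\label{l32}
There is $r_1>0$ with the following property. Suppose that $u\ge t>0$ on at least half of $B(y,r)$, and let $R=\max\{r,\rho(y)\}$. If $R\ge r_1$, then $t\le CE(u)^{1/Q}$. If $R<r_1$, then $y$ lies in some $O$, and for an integer $N>j_0$ with $\log\frac1R-C\le N\le\log\frac1R$ we have
\begin{gather}
t\le\ell_N(u)+C\bar g_N\le\sum_j\big(\kappa(y)^{-1/Q}+C\gamma_j\big)g_j,\label{sum}\\
t^{Q'}\le\big(N\kappa(y)^{-\frac1{Q-1}}+C\big)E(u)^{\frac1{Q-1}} .\label{cap}
\end{gather}
\end{lem}

\begin{proof}
By (\ref{vol}), $s\,\mu(B(y,s))^{-1/Q}\le C(s/R)^{1/Q}$ for $r\le s\le\min\{R,1\}$. Apply (\ref{poin}) on $B(y,r)$ and then on balls with doubling radii. Summing a geometric series, we get
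$$t\le u_B+C\|Xu\|_{L^Q(B)},\qquad B=B(y,\min\{R,1\}).$$
This settles the case $R\ge r_1$.

If $R$ is small, then $y$ is near $\Sigma$. The fields $X^{y,s}$ are bounded on $D_1$ for $\rho(y)\le s\le r_0$. So $B\subset D_{e^{-N}}$ for some $N$ in the stated range, and by (\ref{vol}) $B$ fills a fixed proportion of this set. Lemma \ref{l22} c) gives $|u_B-\ell_N(u)|\le C\bar g_N$. Now (\ref{sum}) follows from (\ref{chain}), and (\ref{cap}) from H\"older's inequality.
\end{proof}

\begin{pro}\label{p33}
Suppose that $0<\alpha<\alpha_*$, or that $\alpha=\alpha_*$ and (\ref{crit}) holds. Then $S(\alpha)<+\infty$.
\end{pro}

\begin{proof}
In the situation of Lemma \ref{l32} we have
\begin{equation}\label{ball}
\alpha t^{Q'}\le\Big(Q\log\frac1r+C_1\Big)E(u)^{\frac1{Q-1}} .
\end{equation}
Indeed, if $\alpha<\alpha_*$, then by continuity $\alpha\le Q\kappa(y)^{1/(Q-1)}$ as soon as $N$ is large. If (\ref{crit}) holds, then $\kappa(y)\ge\kappa_*-C/N$.

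Let $u\ge0$ and $E(u)\le1$. For integers $k\ge0$ put
$$t_k=(k/\alpha)^{1/Q'},\qquad\mu_k=\mu\{u>t_k\},\qquad E_k=E((u-t_k)^+).$$
We have to bound $\sum e^k\mu_k$. Let $k\ge1$, and suppose that $\{u\ge t_k\}$ fills less than half of every ball of radius $r$. Then (\ref{poin}) and a covering of bounded overlap give $\|(u-t_k)^+\|_Q^Q\le Cr^QE_k$. Since $(t_{k+1}-t_k)^Q\ge c/k$, we get
\begin{equation}\label{cover}
\mu_{k+1}\le Cr^QkE_k .
\end{equation}
Now $E(\min\{u,t_k\})\le1-E_k$. By (\ref{ball}) for this function, the supposition is true when $k>C_1+1$ and
$$Q\log\frac1r+C_1=k\Big(1+\frac{E_k}{Q-1}\Big)-1 .$$
Therefore, for all $k$,
\begin{equation}\label{weak}
e^k\mu_{k+1}\le Ce^{-ckE_k}.
\end{equation}

We finish by counting levels, as in the one-dimensional lemma of Adams \cite{A}. For $\lambda\ge1$ let $\mathcal I_\lambda=\{k:e^k\mu_k\ge e^{-\lambda}\}$. If $k\in\mathcal I_\lambda$ and $k\ge2$, then $E_k\le E_{k-1}\le C\lambda/k$ by (\ref{weak}). Lemma \ref{l31} for $(u-t_k)^+$ gives, for $l>k$,
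$$\mu_l\le2\mu_k\exp\Big(-c\,(l-k)\Big(\frac{\min\{k,l-k\}}\lambda\Big)^{\frac1{Q-1}}\Big).$$
If both $k$ and $l-k$ exceed a large multiple of $\lambda$, then $e^l\mu_l\le Ce^{k-l}<e^{-\lambda}$. Hence
\begin{equation}\label{count}
\#\mathcal I_\lambda\le C\lambda,\qquad\text{and so}\qquad\sum_{k\notin\mathcal I_\lambda}e^k\mu_k\le C\lambda e^{-\lambda}.
\end{equation}
Together with (\ref{weak}) this bounds $\sum e^k\mu_k$.
\end{proof}

\section{Blow up analysis}

In this section $X$ is equiregular or analytic. By Corollary \ref{c24} and Proposition \ref{p33}, $S=S(\alpha_*)$ is finite. Clearly $S>\mu(M)$. Let $u_k$ be a maximizing sequence. We pass to subsequences freely, and assume that $u_k\to u$ weakly, in $L^Q$ and almost everywhere.

If $u\ne0$, we argue as in the lemma of Lions \cite{Li}. For large $k$,
$$E((|u_k|-1)^+)\le1-E(\min\{|u_k|,1\})\le1-c .$$
So $e^{\alpha_*|u_k|^{Q'}}$ is bounded in $L^q$ for some $q>1$, and $u$ attains $S$. Then $E(u)=1$, and the convergence is strong by uniform convexity. For Theorem \ref{t2} it remains to exclude $u=0$.

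\emph{From now on we assume $u=0$.} We may take $u_k\ge0$.

For each fixed $t$, the integral of $e^{\alpha_*u_k^{Q'}}$ over $\{u_k\le t\}$ tends to $\mu(M)<S$. By (\ref{count}) there are a fixed $\lambda$ and integers $l=l_k\to\infty$ such that $l+1$ belongs to the set $\mathcal I_\lambda$ of $u_k$. By (\ref{weak}), $lE_l\le C$. So (\ref{cover}) fails at the level $l$ if $r^Q=ce^{-l}$ with $c$ small. This means that $u_k\ge t_l$ on half of some ball $B(y_k,r)$.

We apply Lemma \ref{l32}. Since $t_l\to\infty$, the second case occurs, and we get integers $N=N_k\le l/Q+C$ with $\rho(y_k)\le e^{-N}$. By (\ref{cap}) and (\ref{crit}) also $l\le QN+C$. We may assume that all $y_k$ lie in one set $O$ and that $y_k\to x\in\Sigma$. Put
$$U_k=(\kappa_*N)^{1/Q}u_k,\qquad\text{so that}\qquad E(U_k)\le\kappa_*N,\qquad\alpha_*u_k^{Q'}=QN(U_k/N)^{Q'} .$$
Then (\ref{sum}) and (\ref{cap}) hold for $U_k$ with $t=N-C$. From (\ref{cap}) we get $\kappa(x)=\kappa_*$. Since $\rho(y_k)^a\le\gamma_j$, Corollary \ref{c24} allows us to replace $\kappa(y_k)$ by $\kappa_*$ in (\ref{chain}) and (\ref{sum}). We write $j^*=\min\{j,N-j\}$.

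\begin{lem}\label{l41}
For the function $U_k$, in the chart $\Phi_{y_k}$, all the $g_j$ are bounded, and
$$|\ell_j(U_k)-j|\le C(1+j^*)^{1/2}\qquad(j_0\le j\le N).$$
\end{lem}

\begin{proof}
Let $\tau_j=\kappa_*^{-1/Q}g_j$. There are $N+O(1)$ of these numbers, and
$$\sum\tau_j^Q\le N,\qquad\sum(1+C\gamma_j)\tau_j\ge N-C .$$
Since $(\tau-1)^2\le\tau^Q-Q\tau+Q-1$ for $\tau\ge0$, we get $\sum(\tau_j-1)^2\le C+C\sum\gamma_j\tau_j$. By the Cauchy--Schwarz inequality, $\sum(\tau_j-1)^2\le C$. It follows that $\tau_j\le C$ and $\sum\tau_j=N+O(1)$. By (\ref{sum}), $\ell_N\ge N-C$.

By (\ref{chain}) the numbers $\tau_j+C\gamma_j-(\ell_{j+1}-\ell_j)$ are nonnegative. Their sum is $N-\ell_N+O(1)\le C$. Hence $\ell_N=N+O(1)$ and $\sum(\ell_{j+1}-\ell_j-1)^2\le C$. Now sum the differences from the nearer end.
\end{proof}

By Lemma \ref{l21} we may assume that $e^{d_lN_k}f_l(y_k)\to p_l$ for every $l$. Then, locally on $\R^n$,
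\begin{equation}\label{P}
X^{y_k,e^{-N_k}}\to P=\hX^x+\sum_lp_lH_l .
\end{equation}
Note that $P$ need not be the nilpotent approximation at $x$. However, for $R\ge1$ the pair $(P^R,\hmu^x)$ belongs to $\mathcal F$ and is $C/R$-close to $(\hX^x,\hmu^x)$. By Lemmas \ref{l41} and \ref{l22},
$$U_k\to G\ \text{ in }L^Q_{loc}(M\setminus\{x\}),\qquad W_k:=U_k\circ\Phi_{y_k}\circ\delta_{e^{-N_k}}-N_k\to W\ \text{ in }L^Q_{loc}(\R^n).$$
The convergence also holds almost everywhere, the gradients converge weakly to $XG$ and $PW$, and $G\in L^Q(M)$.

Next, $V_{y_k}\rightharpoonup V_x$ in $L^{Q'}_{loc}(\R^n\setminus\{0\})$. Indeed, by (\ref{flux}) a weak limit $V$ satisfies
$$\int\chi_j|V|^{Q'}d\hmu^x\le\kappa_*^{1-Q'},\qquad\int\chi_jV\cdot\hX^x\Gamma\,d\hmu^x=1$$
for all $j$ and all $\Gamma$ as in (\ref{kappa}), hence also for $\Gamma_x$. The equality case of H\"older's inequality gives $V=V_x$.

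For $G$ and $W$ we form $\ell_j$ and $b_j$ with the model at $x$. The excess refers to $\Phi_x^*(X,\mu)$ for $G$, and to $(P,\hmu^x)$ for $W$. Lemma \ref{l41} gives in the limit, for $j\ge j_0$ and $i\ge1$,
\begin{equation}\label{bounds}
\int\chi_j|XG|^Qd\mu+\int\chi_{-i}|PW|^Qd\hmu^x\le C,\qquad|\ell_j(G)|\le Cj,\qquad|\ell_{-i}(W)|\le Ci .
\end{equation}
For $J\ge j_0$ and $L\ge0$ we define the renormalized energies
\begin{align*}
\mathcal A_J&=\int_M(\varphi_J|XG|^Q+|G|^Q)\,d\mu+(Q-1)\kappa_*J-Q\kappa_*\ell_J(G),\\
\mathcal B_L&=\int_{\R^n}(1-\varphi_{-L})|PW|^Qd\hmu^x+(Q-1)\kappa_*L+Q\kappa_*\ell_{-L}(W).
\end{align*}

\begin{lem}\label{l42}
We have $\mathcal A_J+\mathcal B_L\le C(e^{-aJ}+e^{-aL})$, and
\begin{equation}\label{summable}
\sum_{j\ge j_0}|b_j(G)|+\sum_{i\ge1}|b_{-i}(W)|<+\infty .
\end{equation}
In particular $G\not\equiv0$.
\end{lem}

\begin{proof}
By (\ref{chain}), Lemma \ref{l41} and Young's inequality, $U_k$ satisfies
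$$g_j^Q\ge Q\kappa_*(\ell_{j+1}-\ell_j)-(Q-1)\kappa_*-C\gamma_j .$$
Sum over $J\le j<N-L$ and insert the result in $E(U_k)\le\kappa_*N$. Since $\ell_{N-L}(U_k)=N+\ell_{-L}(W_k)$, the multiples of $N$ cancel. Letting $k\to\infty$, we get the first claim by lower semicontinuity.

Next, $\mathcal A_{j+1}-\mathcal A_j=b_j(G)\ge-Ce^{-aj}$ and $\mathcal B_i-\mathcal B_{i-1}=b_{-i}(W)\ge-Ce^{-ai}$ by Lemma \ref{l23}. Both $\mathcal A_J$ and $\mathcal B_L$ are bounded above, so (\ref{summable}) follows. Finally, $b_j(0)=(Q-1)\kappa_*$ does not tend to $0$.
\end{proof}

\begin{pro}\label{p43}
The bound (\ref{level}) holds. Moreover $e^{QQ'W}\in L^2(D_1)$, and
\begin{equation}\label{tail}
\big\|e^{Qi}\,e^{QQ'W}\circ\delta_{e^i}\big\|_{L^2(D_1\setminus D_{1/e})}\le Ce^{-ci}\qquad(i\ge1).
\end{equation}
\end{pro}

\begin{proof}
In the chart $\Phi_{y_k}$ let $\Omega_j=D_{e^{-j}}\setminus D_{e^{-j-1}}$ for $j_0\le j<N$, and $\Omega_N=D_{e^{-N}}$. Multiply $|U_k-\ell_j(U_k)|$ by a cut-off function at the scale $e^{-j}$ which equals $1$ on $\Omega_j$. By Lemmas \ref{l41} and \ref{l22} c), the product has bounded energy. Its support has measure at most $Ce^{-Qj}$. So Lemma \ref{l31} gives
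$$e^{Qj}\int_{\Omega_j}\exp\big(c\,|U_k-\ell_j(U_k)|^{Q'}\big)d\mu\le C .$$
Since $s^{Q'}\le s-c\min\{s,1-s\}$ on $[0,1]$, we have
$$N(U_k/N)^{Q'}\le j-cj^*+C|U_k-j|+CN^{1-Q'}|U_k-j|^{Q'} .$$
With Lemma \ref{l41} we obtain, for large $k$,
\begin{equation}\label{neck}
e^{Qj}\int_{\Omega_j}\big(e^{-Qj}e^{\alpha_*u_k^{Q'}}\big)^2d\mu\le Ce^{-cj^*}.
\end{equation}
Now $QN(1+W_k/N)^{Q'}-QN\to QQ'W$ almost everywhere. Fatou's lemma and (\ref{neck}) give the assertions on $W$.

Fix $J$ and $L$, and split $\int e^{\alpha_*u_k^{Q'}}d\mu$ into three parts. By (\ref{neck}) and Vitali's theorem, the part over $D_{e^{L-N}}$ tends to $\int_{D_{e^L}}e^{QQ'W}d\hmu^x$. The part over the sets $\Omega_j$, $J\le j<N-L$, is at most $C(e^{-cJ}+e^{-cL})$. Outside $D_{e^{-J}}$ we have $u_k=\varphi_{J+1}u_k$, and $E(\varphi_{J+1}u_k)\to0$. By Lemma \ref{l31}, this last part is at most $\mu(M)+o(1)$. Letting $J,L\to\infty$ we get (\ref{level}).
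\end{proof}

\section{The test function 1}

In this section $X$ is again an arbitrary smooth system. We first show how to carry a function from a model to $M$.

We work in a chart $\Phi_y$. Let $j_0\le J<N$, and let $(Z,\nu)$ be a pair on $\R^n$. Assume that, for $J\le j\le N$, its rescaling by $e^{-j}$ belongs to $\mathcal F$ and is $\eps_j$-close to $(X^{y,e^{-j}},\mu^{y,e^{-j}})$, where $0<\eps_j\le\eps_0$. Let $w$ be a function such that the integrals of $|Zw|^Q$ over the sets $\delta_{e^{-j}}A'$, and over $D_{7e^{-N}}$, are at most $C$. Define $w_j$ by
$$w_j\circ\delta_{e^{-j}}=(w\circ\delta_{e^{-j}})^{\eps_j}.$$
Put $\zeta_J=\varphi_{J+1}$, $\zeta_j=\chi_j$ for $J<j<N$, and $\zeta_N=1-\varphi_N$. Then $\sum\zeta_j=1$, and we set
$$\widetilde w=\sum_{j=J}^N\zeta_jw_j\qquad\text{on }D_{6e^{-J}} .$$

\begin{lem}\label{l51}
$\displaystyle\int(1-\varphi_J)|X\widetilde w|^Qd\mu\le\int(1-\varphi_J)|Zw|^Qd\nu+C\sum_{j=J}^N\eps_j^{1/Q}$.
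\end{lem}

\begin{proof}
We have $X\widetilde w=\sum\zeta_jXw_j+\sum(w_j-w)X\zeta_j$. By Lemma \ref{l22} b), the $j$-th term of the second sum has $L^Q$ norm at most $C\eps_j^{1/Q}$. The supports have bounded overlap, and the first sum has bounded norm on each of them. By convexity, the left side is therefore at most
$$\sum_j\int(1-\varphi_J)\zeta_j|Xw_j|^Qd\mu+C\sum_j\eps_j^{1/Q}.$$
Apply (\ref{transfer}) to each term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
The finiteness statements are Proposition \ref{p33}. For the others, let $y\in O$, fix a large $J$, and let $J<N\le\log\frac1{\rho(y)}-J$. Normalize $\Gamma_y$ by $\ell_0(\Gamma_y)=0$. We apply Lemma \ref{l51} with
$$(Z,\nu)=(\hX^y,\hmu^y),\qquad\eps_j=C(e^{-j}+\rho(y)e^j),\qquad w=\varphi_N\Gamma_y+(1-\varphi_N)N .$$
The function $v=(1-\varphi_J)\widetilde w$ satisfies $\int|v|^Qd\mu\le C\sum j^Qe^{-Qj}$, and so $E(v)\le\kappa(y)N+C$. It equals $N$ on $D_{e^{-N}/2}$. Testing (\ref{S}) with $v/E(v)^{1/Q}$, we get
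$$S(\alpha)\ge c\,\exp\Big(N\big(\alpha\,\kappa(y)^{-\frac1{Q-1}}-Q\big)\Big),$$
with $c$ independent of $y$ and $N$. If $\alpha>\alpha_*$, take $y\in\Sigma$ with $\kappa(y)=\kappa_*$ and let $N\to\infty$. If $\alpha=\alpha_*$ and (\ref{crit}) fails, take points $y$ along which its left side tends to $+\infty$, and the largest admissible $N$. In both cases $S(\alpha)=+\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
The first statement follows from Corollary \ref{c24}. On $M=(\R/2\pi\mathbb Z)^2$ take
$$X_1=\partial_1,\qquad X_2=\sin x_1\,\partial_2,\qquad X_3=e^{-1/\sin^2(x_2/2)}\,\partial_2,\qquad d\mu=(2+\sin x_2)\,dx .$$
Then $Q=3$ and $\Sigma=\{(0,0),(\pi,0)\}$. We use $Y_1=X_1$ and $Y_2=[X_1,X_2]$. For $y=(0,y_2)$ we have $\Phi_y(z)=(z_1,\,y_2+z_2\frac{\sin z_1}{z_1})$. Hence
$$\hX^y=(\partial_1,\,z_1\partial_2,\,0),\qquad d\hmu^y=(2+\sin y_2)\,dz,\qquad\rho(y)=(2+\sin y_2)\,e^{-1/\sin^2(y_2/2)} .$$
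The models at $(\pi,0)$ and $(0,0)$ coincide. So $\kappa(y)=(1+\frac12\sin y_2)\kappa_*$. As $y_2\uparrow0$, the left side of (\ref{crit}) behaves like $2\kappa_*/|y_2|$, which is unbounded.
\end{proof}

\section{The test function 2}

We return to the situation of section 4, and construct a function whose integral exceeds the right side of (\ref{level}). This contradiction proves Theorem \ref{t2}.

\medskip\noindent\emph{The choice of the centre.} The convergence in (\ref{P}) may be very slow. We claim that there are $\theta>0$ and, for every large integer $N$, a point $y=y(N)$ with
\begin{equation}\label{arc}
\|y-x\|+\sum_l|e^{d_lN}f_l(y)-p_l|\le Ce^{-\theta N}.
\end{equation}
If $X$ is equiregular, all $f_l$ vanish, and we take $y=x$. If $X$ is analytic, so are the $f_l$. Then
$$\{(y,r,q):\ r>0,\ f_l(y)=r^{d_l}q_l\text{ for all }l\}$$
is a semianalytic set with $(x,0,p)$ in its closure. By the curve selection lemma \cite{Lo}, there is an analytic arc $(y(s),r(s),q(s))$ which starts at this point and lies in the set for small $s>0$. We have $r(s)\sim cs^k$ for some integer $k\ge1$. Solving $r(s)=e^{-N}$ gives (\ref{arc}) with $\theta=1/k$.

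\medskip\noindent\emph{The choice of the annuli.} Fix an integer $\Lambda\ge1$ with $\theta\Lambda\ge2Q+1$, and let $T$ be a large integer. By (\ref{summable}) there are integers $J\in[T,2T]$ and $L\in[\Lambda T,2\Lambda T]$ such that, as $T\to\infty$,
\begin{equation}\label{good}
|b_{J-1}(G)|+|b_J(G)|+|b_{-L-1}(W)|+|b_{-L}(W)|=o(1/T).
\end{equation}
Put $N=J+L$, $y=y(N)$ and $\eps=C_2e^{-T}$, with a large constant $C_2$. From now on we work in the chart $\Phi_y$, but we still form $\ell_j$ and $b_j$ with the model at $x$.

At the scale $e^{-J}$, the change of chart $\psi=\delta_{e^J}\circ\Phi_x^{-1}\circ\Phi_y\circ\delta_{e^{-J}}$ differs from the identity by $O(e^{QJ}\|y-x\|)=O(\eps)$ in $C^1(D_8)$. For such a map, Lemma \ref{l22} a) gives $\|u\circ\psi-u\|_{L^Q(A)}\le C\eps^{1/Q}\|Zu\|_{L^Q(A')}$; to see this, compare $u(z)$ and $u(\psi(z))$ with the mean of $u$ on the Euclidean $\eps$-ball around $z$. By (\ref{bounds}), the numbers $\mathcal A_J$, $b_{J-1}(G)$ and $b_J(G)$ therefore change by $O(\eps^{1/Q})$ only. In particular (\ref{good}) remains true.

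\medskip\noindent\emph{The function.} Let $w=W\circ\delta_{e^N}$ and $(Z,\nu)=(P^{e^N},\hmu^x)$. By (\ref{taylor}), (\ref{arc}) and (\ref{bounds}), the assumptions of Lemma \ref{l51} hold with all $\eps_j=\eps$. Hence
\begin{equation}\label{inner}
\int(1-\varphi_J)|X\widetilde w|^Qd\mu\le\int(1-\varphi_{-L})|PW|^Qd\hmu^x+CT\eps^{1/Q}.
\end{equation}
Define $G_J$ by $G_J\circ\delta_{e^{-J}}=(G\circ\delta_{e^{-J}})^\eps$. On $M\setminus D_{e^{-J}}$ put $\widetilde G=\varphi_{J-1}G+(1-\varphi_{J-1})G_J$. The proof of Lemma \ref{l51} also gives
\begin{equation}\label{outer}
\int\varphi_J|X\widetilde G|^Qd\mu\le\int\varphi_J|XG|^Qd\mu+C\eps^{1/Q}.
\end{equation}
Our test function is
$$v=\varphi_J\widetilde G+(1-\varphi_J)(\widetilde w+\sigma),$$
where
\begin{equation}\label{sigma}
\sigma=\ell_J(G_J)-\ell_J(w_J)=\ell_J(G)-\ell_{-L}(W)+O(\eps^{1/Q})=O(T).
\end{equation}

\begin{lem}\label{l61}
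$E(v)\le\kappa_*\big(Q\sigma-(Q-1)N\big)+o(T^{-2/Q})$.
\end{lem}

\begin{proof}
Rescale the gluing region to $\Pi=\{1<|z|<2\}$, and write $(X',\mu')=(X^{y,e^{-J}},\mu^{y,e^{-J}})$. On $\Pi$ we have $v=\varphi v_1+(1-\varphi)v_2$, where $v_1$ and $v_2$ are the rescalings of $G_J$ and $w_J+\sigma$. Thus $X'v=\xi+\xi_1$, with
$$\xi=\varphi X'v_1+(1-\varphi)X'v_2,\qquad\xi_1=(v_1-v_2)X'\varphi .$$
Put $\xi_0=\hX^x\Gamma_x$. By (\ref{stab}) and (\ref{good}), the $L^Q$ norm of $\hX^xv_i-\xi_0$ on $\{2/e<|z|<e\}$ is $o(T^{-1/Q})$. By Lemma \ref{l22} b), the norm of $X'v_i-\hX^xv_i$ is $O(\eps^{1/Q})$. Since $\ell_0(v_1-v_2)=0$, Lemma \ref{l22} c) applies to $v_1-v_2$. Altogether
$$\|\xi-\xi_0\|_{L^Q(\Pi)}+\|v_1-v_2\|_{L^Q(\Pi)}=o(T^{-1/Q}).$$
As $Q\ge2$, we have
$$|\xi+\xi_1|^Q\le|\xi|^Q+Q|\xi_0|^{Q-2}\xi_0\cdot\xi_1+C\big(|\xi_0|+|\xi|+|\xi_1|\big)^{Q-2}\big(|\xi-\xi_0|+|\xi_1|\big)|\xi_1| .$$
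The integral of the last term is $o(T^{-2/Q})$. The choice of $\sigma$ removes the linear term:
$$\int_\Pi|\xi_0|^{Q-2}\xi_0\cdot\xi_1\,d\mu'=-\kappa_*\ell_0(v_1-v_2)+O(\eps)=O(\eps).$$
Using convexity for $|\xi|^Q$, we arrive at
$$\int_M|Xv|^Qd\mu\le\int\varphi_J|X\widetilde G|^Qd\mu+\int(1-\varphi_J)|X\widetilde w|^Qd\mu+o(T^{-2/Q}).$$
Moreover $v=G$ outside $D_{6e^{-J}}$. By (\ref{bounds}) and Lemma \ref{l22}, the integral of $|v|^Q$ over $D_{6e^{-J}}$ is at most $CT^Qe^{-QJ}$. With (\ref{inner}), (\ref{outer}) and (\ref{sigma}) we obtain
$$E(v)\le\mathcal A_J+\mathcal B_L+\kappa_*\big(Q\sigma-(Q-1)N\big)+o(T^{-2/Q}).$$
By Lemma \ref{l42}, $\mathcal A_J+\mathcal B_L\le Ce^{-aT}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $\bar v=v/E(v)^{1/Q}$. Young's inequality gives $|s|^{Q'}t^{1-Q'}\ge Q's-\frac t{Q-1}$ for $t>0$. Take $s=v$ and $t=E(v)/\kappa_*$. On $D_{e^{-J}}$ we have $v=\widetilde w+\sigma$, and by Lemma \ref{l61} the constant $\sigma$ cancels:
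$$\alpha_*|\bar v|^{Q'}\ge QN+QQ'\widetilde w-o(T^{-2/Q})\qquad\text{on }D_{e^{-J}} .$$
Next, $e^{QQ'\widetilde w}\ge e^{QQ'w}\big(1-QQ'|\widetilde w-w|\big)$. On each rescaled annulus, and on the rescaled central ball, the $L^Q$ norm of $\widetilde w-w$ is at most $C\eps^{1/Q}$. Also $d\mu=(1+O(\eps))d\hmu^x$ on $D_{e^{-J}}$. So Proposition \ref{p43}, and in particular (\ref{tail}), gives
$$\int_{D_{e^{-J}}}e^{\alpha_*|\bar v|^{Q'}}d\mu\ge\int_{\R^n}e^{QQ'W}d\hmu^x-o(T^{-2/Q}).$$
Outside $D_{6e^{-J}}$ we use $e^s\ge1+s$. There $v=G\not\equiv0$, and $E(v)\le CT$. Hence
$$\int_{M\setminus D_{6e^{-J}}}e^{\alpha_*|\bar v|^{Q'}}d\mu\ge\mu(M)-Ce^{-QJ}+c\,T^{-\frac1{Q-1}} .$$
Since $\frac1{Q-1}\le\frac2Q$, for large $T$ we get
$$S\ge\int_Me^{\alpha_*|\bar v|^{Q'}}d\mu>\mu(M)+\int_{\R^n}e^{QQ'W}d\hmu^x ,$$
which contradicts (\ref{level}). So a maximizing sequence cannot converge weakly to $0$, and the theorem follows from the beginning of section 4.
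\end{proof}

\begin{thebibliography}{99}\small
\bibitem{A} D. R. Adams, A sharp inequality of J. Moser for higher order derivatives, Ann. of Math. 128 (1988).
\bibitem{BMT} Z. M. Balogh, J. J. Manfredi, J. T. Tyson, Fundamental solution for the $Q$-Laplacian and sharp Moser--Trudinger inequality in Carnot groups, J. Funct. Anal. 204 (2003).
\bibitem{B} A. Bella\"iche, The tangent space in sub-Riemannian geometry, in: Sub-Riemannian geometry, Progr. Math. 144, Birkh\"auser, 1996.
\bibitem{BFM} T. P. Branson, L. Fontana, C. Morpurgo, Moser--Trudinger and Beckner--Onofri's inequalities on the CR sphere, Ann. of Math. 177 (2013).
\bibitem{CC} L. Carleson, S.-Y. A. Chang, On the existence of an extremal function for an inequality of J. Moser, Bull. Sci. Math. 110 (1986).
\bibitem{CCL} H. Chen, H.-G. Chen, J.-N. Li, Sharp embedding results and geometric inequalities for H\"ormander vector fields, arXiv:2404.19393.
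\bibitem{CL1} W. S. Cohn, G. Lu, Best constants for Moser--Trudinger inequalities on the Heisenberg group, Indiana Univ. Math. J. 50 (2001).
\bibitem{CL2} W. S. Cohn, G. Lu, Sharp constants for Moser--Trudinger inequalities on spheres in complex space $\mathbb C^n$, Comm. Pure Appl. Math. 57 (2004).
\bibitem{F} M. Flucher, Extremal functions for the Trudinger--Moser inequality in 2 dimensions, Comment. Math. Helv. 67 (1992).
\bibitem{Fo} L. Fontana, Sharp borderline Sobolev inequalities on compact Riemannian manifolds, Comment. Math. Helv. 68 (1993).
\bibitem{GN} N. Garofalo, D.-M. Nhieu, Isoperimetric and Sobolev inequalities for Carnot--Carath\'eodory spaces and the existence of minimal surfaces, Comm. Pure Appl. Math. 49 (1996).
\bibitem{J} D. Jerison, The Poincar\'e inequality for vector fields satisfying H\"ormander's condition, Duke Math. J. 53 (1986).
\bibitem{KLMS} S. Kumar, N. Lam, D. K. Mahanta, A. Sarkar, Sharp constants and maximizers for weighted Moser--Trudinger inequalities on the Heisenberg group, arXiv:2611.10900.
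\bibitem{LM} E. Lanconelli, D. Morbidelli, On the Poincar\'e inequality for vector fields, Ark. Mat. 38 (2000).
\bibitem{LW} P. L. Le, Z. Wei, The sharp Trudinger--Moser exponent in Sobolev--Slobodeckij spaces, arXiv:2611.30915.
\bibitem{L} Y. Li, Extremal functions for the Moser--Trudinger inequalities on compact Riemannian manifolds, Sci. China Ser. A 48 (2005).
\bibitem{LR} Y. Li, B. Ruf, A sharp Trudinger--Moser type inequality for unbounded domains in $\R^n$, Indiana Univ. Math. J. 57 (2008).
\bibitem{Lin} K.-C. Lin, Extremal functions for Moser's inequality, Trans. Amer. Math. Soc. 348 (1996).
\bibitem{Li} P.-L. Lions, The concentration-compactness principle in the calculus of variations. The limit case, part 1, Rev. Mat. Iberoamericana 1 (1985).
\bibitem{Lo} S. \L ojasiewicz, Ensembles semi-analytiques, IH\'ES, 1965.
\bibitem{M} J. Moser, A sharp form of an inequality by N. Trudinger, Indiana Univ. Math. J. 20 (1971).
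\bibitem{NSW} A. Nagel, E. M. Stein, S. Wainger, Balls and metrics defined by vector fields I: Basic properties, Acta Math. 155 (1985).
\bibitem{SS} I. Shafrir, D. Spector, Best constants for two families of higher order critical Sobolev embeddings, Nonlinear Anal. 177 (2018).
\bibitem{T} N. S. Trudinger, On imbeddings into Orlicz spaces and some applications, J. Math. Mech. 17 (1967).
\bibitem{Y} P.-L. Yung, A sharp subelliptic Sobolev embedding theorem with weights, Bull. London Math. Soc. 47 (2015).
\end{thebibliography}

\end{document}
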